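\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{euscript}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{quest}[thm]{Question}

\numberwithin{equation}{section}
\renewcommand\thesubsection{\thesection.\Alph{subsection}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Ss}{{\EuScript S}}
\newcommand{\Dd}{{\EuScript D}}
\newcommand{\Hh}{{\EuScript H}}
\newcommand{\Ii}{{\EuScript I}}
\newcommand{\Kk}{{\EuScript K}}
\newcommand{\Ll}{{\EuScript L}}
\newcommand{\Pp}{{\EuScript P}}
\newcommand{\Qq}{{\EuScript Q}}
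\newcommand{\Tt}{{\EuScript T}}
\newcommand{\Mm}{{\mathfrak M}}
\newcommand{\cl}{\operatorname{Cl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\x}{{\tt x}}
\newcommand{\y}{{\tt y}}
\newcommand{\z}{{\tt z}}
\newcommand{\ee}{{\tt e}}
\newcommand{\veps}{\varepsilon}

\begin{document}

\title[On the undecidability of polynomial images]{On the undecidability of polynomial images of Euclidean spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}--- \
In 1990 Gamboa asked for a characterization of the semialgebraic sets that are images of Euclidean spaces under polynomial maps. We prove that no effective characterization exists: \emph{for each $m\geq5$ it is undecidable whether an open star-shaped semialgebraic subset of $\R^m$ is the image of a polynomial map $\R^n\to\R^m$}, both when $n=m$ and when $n$ is left free. The proof rests on two geometric results. The first one determines all the sets of points at infinity of polynomial images: they are the closed semialgebraic sets connected by chains of real rational curves of bounded degree. The second one is a sufficient condition for an open subset of $\R^m$ to be a polynomial image of $\R^m$. The Appendix contains a semialgebraic family of sets $\Ss_t\subset\R^4$ such that $\Ss_t$ is a polynomial image exactly when $t$ is not an integer.
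\end{abstract}
\maketitle

\section{Introduction}\label{s1}

A set $\Ss\subset\R^m$ is a \emph{polynomial image of $\R^n$} if $\Ss=f(\R^n)$ for a map $f:\R^n\to\R^m$ with polynomial components. If this holds for some $n$, we call $\Ss$ a \emph{polynomial image}. By Tarski's theorem \cite{ta} such a set is \emph{semialgebraic}: it is defined by a boolean combination of finitely many polynomial inequalities, called a \emph{description} of $\Ss$. The converse question was raised by Gamboa at Oberwolfach in 1990 \cite{g}, see also \cite[Prob.1.1]{ffqu}.

\begin{prob}\label{prob}
Which semialgebraic subsets of $\R^m$ are polynomial images?
\end{prob}

The problem is solved for sets of dimension one \cite{fe1}. In higher dimension the work has gone in two directions.
\begin{itemize}
\item \emph{Obstructions}. Jelonek's results on the non-properness set \cite{j} restrict the boundary of a polynomial image of $\R^m$ in $\R^m$ \cite{fg1,fg2}. Fernando and Ueno proved that the set of points at infinity of a polynomial image is connected \cite{fu1}.
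\item \emph{Constructions}. The open quadrant \cite{fg1}, large families of sets with piecewise linear boundary (see \cite{fgu} and its references) and the complements of algebraic sets of codimension $\geq2$ \cite{ffqu} are polynomial images.
\end{itemize}
Variants of the problem concern regular and regulous maps \cite{ffqu}, closed balls as sources \cite{fu2} and Nash maps. The last one has a complete answer: the Nash images of Euclidean spaces are the semialgebraic sets connected by analytic paths \cite{fe2}. One could hope that a longer list of checkable conditions would settle Problem \ref{prob}. We show that this is impossible.

A Turing machine is \emph{mortal} if it halts from every configuration, with an arbitrary state and an arbitrary (infinite) inscription on its tape. Hooper \cite{h} proved that \emph{no algorithm decides whether a Turing machine is mortal}. Our main result is the following.

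\begin{thm}\label{main}
There is an algorithm that assigns to each Turing machine $\Mm$ a description, with integer coefficients, of an open star-shaped semialgebraic set $\Ss_\Mm\subset\R^5$ such that:
\begin{itemize}
\item[(i)] If $\Mm$ is mortal, $\Ss_\Mm$ is a polynomial image of $\R^5$.
\item[(ii)] If $\Mm$ is not mortal, $\Ss_\Mm$ is not a polynomial image of any $\R^n$.
\end{itemize}
\end{thm}

\begin{cor}\label{undec}
Fix $m\geq5$ and consider the open star-shaped semialgebraic subsets of $\R^m$ given by descriptions with integer coefficients.
\begin{itemize}
\item[(i)] No algorithm decides whether such a set is a polynomial image. The same holds for polynomial images of $\R^n$, for each fixed $n\geq m$.
\item[(ii)] The descriptions of those sets that are not polynomial images cannot be recursively enumerated.
\item[(iii)] No total computable function of the description bounds the least degree of a polynomial map having the set as its image (when such a map exists).
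\end{itemize}
\end{cor}

By (ii), every effective list of checkable obstructions is incomplete, even if it is infinite. The closest undecidability results we know of concern embeddings of affine spaces in algebraic varieties \cite{kc,k}. They use Pell equations and Hilbert's tenth problem, which play no role here. Our method also shows that in $\R^4$ the answer to Problem \ref{prob} is not a semialgebraic condition on the coefficients of the description.

\begin{thm}\label{family}
There is a semialgebraic family $\{\Ss_t\}_{t>1}$ of open star-shaped subsets of $\R^4$ such that $\Ss_t$ is a polynomial image of $\R^4$ if $t\notin\Z$ and is not a polynomial image of any $\R^n$ if $t\in\Z$.
\end{thm}

The obstruction behind both theorems lies at infinity. Let $[x]\in\R\PP^{m-1}$ be the class of $x\in\R^m\setminus\{0\}$. The \emph{set of points at infinity} $\Ss_\infty\subset\R\PP^{m-1}$ of a semialgebraic set $\Ss\subset\R^m$ consists of the limits of the sequences $[x_\nu]$ with $x_\nu\in\Ss$ and $\|x_\nu\|\to\infty$. It is closed and semialgebraic. A \emph{rational curve of degree $d$} in a set $Z\subset\R\PP^{m-1}$ is a map $\R\PP^1\to Z$ given by real binary forms of degree $d$ without a common factor. A \emph{chain} in $Z$ from $p$ to $p'$ consists of points $p=p_0,\ldots,p_l=p'$ and, for each $i=1,\ldots,l$, a rational curve in $Z$ through $p_{i-1}$ and $p_i$. Its \emph{degree} is the sum of the degrees of these curves.

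\begin{thm}\label{infinity}
For a non-empty closed semialgebraic set $Z\subset\R\PP^{m-1}$ the following are equivalent:
\begin{itemize}
\item[(i)] $Z=f(\R^n)_\infty$ for some $n$ and some polynomial map $f:\R^n\to\R^m$.
\item[(ii)] There exists $d$ such that any two points of $Z$ are joined by a chain in $Z$ of degree $\leq d$.
\end{itemize}
If \emph{(i)} holds, one may take $d=2\deg(f)$ in \emph{(ii)}.
\end{thm}

The implication (i)$\Rightarrow$(ii) sharpens the connectedness theorem of \cite{fu1}, in whose proof rational curves already appear. We will build sets $Z$ in which the chains are forced to follow the orbits of a dynamical system of the following kind.

\begin{define}
Let $q\in\{1,2\}$ and $\Dd_0:=(0,1)^q$. An \emph{affine system} of dimension $q$ consists of open semialgebraic sets $\Hh,\Dd_1,\ldots,\Dd_r\subset\Dd_0$ and affine maps $\varphi_1,\ldots,\varphi_r:\R^q\to\R^q$, whose linear parts are diagonal with positive diagonal entries, such that $\varphi_i(\Dd_i)\subset\Dd_0$. A \emph{move} replaces a point $y\in\Dd_i$ by $\varphi_i(y)$, for some $i\geq1$.

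The system is \emph{escaping} if there exists $n_0$ such that each point of $\Dd_0$ can be brought into $\Hh$ by at most $n_0$ moves. A \emph{trap} is a non-empty compact set $\Kk\subset\Dd_0\setminus\cl(\Hh)$ such that $y\in\Kk\Leftrightarrow\varphi_i(y)\in\Kk$ for each $i$ and each $y\in\cl(\Dd_i)$.
\end{define}

\begin{thm}\label{simul}
To each affine system of dimension $q$ one can attach, by the explicit formulas of \S\ref{constr}, an open star-shaped semialgebraic set $\Ss\subset\R^{q+3}$ such that:
\begin{itemize}
\item[(i)] If the system is escaping, $\Ss$ is a polynomial image of $\R^{q+3}$.
\item[(ii)] If the system has a trap, there are two points of $\Ss_\infty$ that are not joined by any chain in $\Ss_\infty$.
\end{itemize}
\end{thm}

The simulation of Turing machines by piecewise affine maps of the plane goes back to Moore \cite{mo}, and it was combined with Hooper's theorem in \cite{bbkpt}. We need it in the following form.

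\begin{lem}\label{turing}
From a Turing machine $\Mm$ one can compute an affine system of dimension $2$, defined over the rational numbers, that is escaping if $\Mm$ is mortal and has a trap otherwise.
\end{lem}

The last three results yield Theorem \ref{main} and its corollary at once.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\Ss_\Mm$ be the set that Theorem \ref{simul} attaches to the system of Lemma \ref{turing}. It is given by a first order formula with rational coefficients, from which quantifier elimination \cite{ta} computes a description. Statement (i) follows from Theorem \ref{simul}(i), and statement (ii) from Theorems \ref{simul}(ii) and \ref{infinity}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{undec}]
If $\Mm$ is mortal, $\Ss_\Mm\times\R^{m-5}$ is a polynomial image of $\R^n$ for each $n\geq m$. Conversely, if this product is the image of a polynomial map of degree $\leq d$, so is its projection $\Ss_\Mm$, and $\Mm$ is mortal. Thus (i) follows from Hooper's theorem.

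For given $n$ and $d$, the existence of a map $\R^n\to\R^m$ of degree $\leq d$ with prescribed image is a first order sentence, so it is decidable \cite{ta}. Hence the polynomial images can be enumerated, and (ii) follows from (i).

Finally, suppose that a bound $d$ as in (iii) could be computed from $\Mm$. Then $\Mm$ would be mortal if and only if any two points of $(\Ss_\Mm)_\infty$ are joined by a chain of degree $\leq2d$. This is again a first order sentence, which contradicts Hooper's theorem.
\end{proof}

Our arguments leave open the lowest dimensions.

\begin{quest}
Is it decidable whether a semialgebraic subset of $\R^2$, $\R^3$ or $\R^4$ is a polynomial image?
\end{quest}

\subsection*{Structure of the article}
Theorem \ref{infinity} is proved in Section \ref{s2}. Section \ref{s3} provides a criterion to represent an open subset of $\R^m$ as a polynomial image of $\R^m$ (Theorem \ref{criterion}). We use it in Section \ref{s4}, which contains the proofs of Theorem \ref{simul} and Lemma \ref{turing}. The family of Theorem \ref{family} is constructed in Appendix \ref{s5}.

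\section{Points at infinity of a polynomial image}\label{s2}

In this section we prove Theorem \ref{infinity}. The distance between two points of $\R\PP^{m-1}$ is the sine of the angle between the corresponding lines. Semialgebraic functions are not assumed to be continuous. The following standard bound is used throughout the article.

\begin{lem}\label{bound}
Let $g$ be a locally bounded semialgebraic function on a closed semialgebraic set $A\subset\R^n$. Then $|g(a)|<(2+\|a\|^2)^\ell$ on $A$ for every large enough integer $\ell$.
\end{lem}
\begin{proof}
The function $t\mapsto\sup\{|g(a)|:\ a\in A,\ \|a\|\leq t\}$ is finite, non-decreasing and semialgebraic, so it has polynomial growth \cite[Prop.2.6.1]{bcr}.
\end{proof}

\subsection{Chains obtained from a polynomial map}
We prove (i)$\Rightarrow$(ii) by degenerating images of lines, in the spirit of \cite{jl}. As $Z\neq\varnothing$, the degree $\delta$ of $f$ is positive. Fix $u\in\R^n$ such that the leading form of $f$ takes a value $e\neq0$ at $u$. It is enough to join each $p\in Z$ to $[e]$ by a chain of degree $\leq\delta$.

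Choose a semialgebraic map $\alpha:(0,+\infty)\to\R^n$ such that $\|f(\alpha(t))\|\to\infty$ and $[f(\alpha(t))]\to p$ when $t\to+\infty$. Write
$$
f(\alpha(t)+su)=\sum_{j=0}^\delta c_j(t)s^j.
$$
Each $c_j$ is semialgebraic, so either it vanishes for large $t$ (and we discard it) or $c_j(t)=t^{\omega_j}(\xi_j+o(1))$ with $\omega_j$ rational and $\xi_j\in\R^m\setminus\{0\}$. We have $\omega_0>0$, $[\xi_0]=p$ and $\xi_\delta=e$.

Let $0=j_0<\cdots<j_l=\delta$ be the abscissas of the vertices of the upper boundary of the convex hull of the points $(j,\omega_j)$. Its $i$-th side lies on a line $\omega=A-Bj$, and $\omega_j\leq A-Bj$ for all $j$. In particular $A\geq\omega_0>0$. For each $s\in\R$,
$$
\lim_{t\to+\infty}t^{-A}f(\alpha(t)+t^Bsu)=\gamma_i(s):=\sum_{j:\ \omega_j=A-Bj}\xi_js^j.
$$
As $A>0$, we have $[\gamma_i(s)]\in Z$ whenever $\gamma_i(s)\neq0$. Since $Z$ is closed, $\gamma_i$ defines (after removing common factors) a rational curve in $Z$ of degree $\leq j_i-j_{i-1}$. Its values at $0$ and $\infty$ are $[\xi_{j_{i-1}}]$ and $[\xi_{j_i}]$. These curves form the required chain. \qed

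\subsection{A polynomial map obtained from chains}
We prove (ii)$\Rightarrow$(i) in three steps. We may assume $d\geq1$.

\noindent{\em Step 1. A space of paths}. Fix a unit vector $e$ with $[e]\in Z$ and put $D:=d!$. Let $\Pp$ be the affine space of polynomial paths $c:\R\to\R^m$ with leading term $es^D$, and let $\|c\|\geq1$ be the norm of the vector of all coefficients of $c$. Call $s\geq0$ \emph{good} for $c$ if
$$
c(s)\neq0\quad\text{and}\quad\dist([c(s)],Z)<\|c\|^{-1/(3d^2)}.
$$
When $s\to+\infty$ we have $[c(s)]\to[e]$, locally uniformly in $c$. Therefore the semialgebraic function $s_0(c):=\inf\{s\geq0:\ \text{every $s'\geq s$ is good for $c$}\}$ is locally bounded on $\Pp$, and the semialgebraic set $U:=\{c\in\Pp:\ \text{every $s\geq0$ is good for $c$}\}$ is open.

\noindent{\em Step 2}. We claim: \emph{for each $p\in Z$ there are paths $c\in U$ with $[c(0)]=p$ and $\|c(0)\|$ arbitrarily large}.

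If $p=[e]$, take $(T+s^D)e$ with $T$ large. Otherwise choose a chain $p=p_0,\ldots,p_l=[e]$ of degree $\leq d$ with $p_{i-1}\neq p_i$. After a reparameterization, its $i$-th curve is given by a polynomial path $\gamma_i:\R\to\R^m\setminus\{0\}$ of degree $d_i\geq1$ whose constant and leading coefficients represent $p_{i-1}$ and $p_i$. Multiplying by constants, we may assume that the leading coefficient of $\gamma_l$ is $e$ and that of $\gamma_i$ is $\gamma_{i+1}(0)$ for $i<l$. Put $j_i:=d_1+\cdots+d_i$ and define vectors $\xi_j$ and integers $\omega_j$ by
$$
s^{j_{i-1}}\gamma_i(s)=\sum_{j=j_{i-1}}^{j_i}\xi_js^j,\qquad\omega_{j_l}=0,\qquad\omega_{j-1}-\omega_j=i\ \text{ if }\ j_{i-1}<j\leq j_i.
$$
Observe that $1\leq\omega_0\leq d^2$. For $T>1$ consider $c_T(s):=\sum_jT^{\omega_j}s^j\xi_j$.

Given $s\geq0$, choose $i$ such that $s\geq T^{i-1/2}$ (unless $i=1$) and $s\leq T^{i+1/2}$ (unless $i=l$), and put $u:=s/T^i$. If $j_{h-1}<j\leq j_h$, the $j$-th monomial $T^{\omega_j}s^j$ is $s/T^h$ times the preceding one. Consequently
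$$
c_T(s)=T^{\omega_{j_{i-1}}}s^{j_{i-1}}\big(\gamma_i(u)+(1+u^{d_i})\,O(T^{-1/2})\big),
$$
uniformly in $s$. The quotient $\|\gamma_i(u)\|/(1+u^{d_i})$ is bounded away from $0$ for $u\geq0$. Thus, for $T$ large, $c_T$ has no zeros on $[0,+\infty)$ and $\dist([c_T(s)],Z)=O(T^{-1/2})$ there. As $\|c_T\|=O(T^{d^2})$, the path $c_T(s^{D/j_l})$ belongs to $U$ for $T$ large. It starts at $T^{\omega_0}\xi_0$, and the claim follows.

\noindent{\em Step 3. Conclusion}. Every semialgebraic set is the projection of an algebraic set. Let $\{w=0\}\subset\Pp\times\R^N\equiv\R^n$ project onto $U$. The polynomial $w$ has no zeros on the closed set $(\Pp\setminus U)\times\R^N$. By Lemma \ref{bound} the polynomial $\sigma(a):=(2+\|a\|^2)^\ell w(a)^2$ is greater than $s_0$ on this set if $\ell$ is large. Define
$$
f:\R^n\to\R^m,\ a:=(c,u)\mapsto c(\sigma(a)).
$$
The image of $f$ contains $c(0)$ for each $c\in U$, so $Z\subset f(\R^n)_\infty$ by Step 2.

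Conversely, suppose that $\|f(c_\nu,u_\nu)\|\to\infty$ and $[f(c_\nu,u_\nu)]\to p$. By construction $\sigma(c,u)$ is always good for $c$, so $p\in Z$ if $\|c_\nu\|$ is unbounded. If $\|c_\nu\|$ is bounded, then $\sigma(c_\nu,u_\nu)\to+\infty$ and $p=[e]\in Z$, as required. \qed

\section{Open subsets of $\R^m$ that are polynomial images of $\R^m$}\label{s3}

We refine the last construction in order to control the whole image and the dimension of the source. As in \cite[\S2]{ffqu}, the square of an equation serves to switch off part of a map along an algebraic set. This set must now be a hypersurface of $\R^m$, and our first task is to produce it. Recall that Nash manifolds and Nash maps are those that are both smooth and semialgebraic. Our manifolds need not be connected.

\subsection{Covering a Nash manifold by an algebraic hypersurface}

\begin{lem}\label{hyper}
Let $M\subset\R^N$ be a Nash manifold of dimension $d\geq1$. There exist a polynomial $w$ on $\R^{d+1}$, whose gradient has no zeros on $W:=\{w=0\}$, and a polynomial map $\R^{d+1}\to\R^N$ that restricts to a surjective local diffeomorphism $W\to M$.
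\end{lem}
\begin{proof}
Write $\x:=(\x_1,\ldots,\x_d)$. If $P\in\R[\x,\y]$ is monic of positive degree in $\y$, let $\Delta_P\in\R[\x]$ be its discriminant and put $X_P:=\{P=0,\ \Delta_P\neq0\}\subset\R^{d+1}$. A \emph{chart} is a pair $(P,g)$ such that $\Delta_P$ is not the zero polynomial and $g\in\R[\x,\y,1/\Delta_P]^N$ restricts to a local diffeomorphism $X_P\to M$.

\noindent{\em Step 1. The images of finitely many charts cover $M$}. By the Artin--Mazur theorem \cite[Thm.8.4.4]{bcr}, each connected component of $M$ is the diffeomorphic image, under a linear projection, of an open semialgebraic subset of a non-singular algebraic set $V_0$. By \cite[Thm.2.7.2]{bcr} this subset is a finite union of sets $V_0\cap\{h_1>0,\ldots,h_l>0\}$, and each of them is the projection of the non-singular algebraic set $\{(v,u)\in V_0\times\R^l:\ u_j^2h_j(v)=1\ \text{for all $j$}\}$. Hence $M$ is covered by the images of finitely many polynomial local diffeomorphisms $V\to M$, where $V$ is a non-singular irreducible algebraic set of dimension $d$.

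Pick $v\in V$ and let $\delta$ be the degree of the complexification $V_\C$. A general real linear projection $\pi:V_\C\to\C^d$ is finite of degree $\delta$. As $v$ is non-singular, Bertini's theorem shows that the fiber of a general $\pi$ through $v$ has $\delta$ distinct points. Choose a real linear form $\eta$ that separates them, and let $P\in\R[\x,\y]$ be its characteristic polynomial with respect to $\pi$. Then $\Delta_P(\pi(v))\neq0$, so $\eta$ is a primitive element and $\Delta_P\cdot\R[V]\subset\R[\x][\eta]$. Thus $(\pi,\eta)$ maps a Zariski open neighborhood of $v$ isomorphically onto $X_P$, and the components of its inverse belong to $\R[\x,\y,1/\Delta_P]$. Finitely many such neighborhoods cover $V$.

\noindent{\em Step 2. The image of a single chart covers $M$}. Let $\{(P_\alpha,g_\alpha)\}_\alpha$ be a list in which each chart of Step 1 appears $5d+1$ times. Let $F$ be the field generated by the coefficients of the $P_\alpha$. Choose vectors $\theta_\alpha:=(b_\alpha,c_\alpha)\in\R^d\times\R$ whose coordinates, taken all together, are algebraically independent over $F$. Put
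$$
P'_\alpha:=P_\alpha(\x-b_\alpha,\y-c_\alpha)\quad\text{and}\quad P:=\prod_\alpha P'_\alpha.
$$
Up to sign, $\Delta_P$ is the product of the polynomials $\Delta_{P_\alpha}(\x-b_\alpha)$ and the resultants $R_{\alpha\beta}:=\operatorname{Res}_\y(P'_\alpha,P'_\beta)$ for $\alpha\neq\beta$. We call them the \emph{factors} of $\Delta_P$. As a polynomial expression in $c_\alpha$ (or in $c_\beta$), $R_{\alpha\beta}$ has leading coefficient $\pm1$. In particular $\Delta_P\neq0$.

The $P'_\alpha$ are pairwise comaximal in $\R[\x,\y,1/\Delta_P]$. The Chinese remainder theorem provides a tuple $g$ over this ring that is congruent to $g_\alpha(\x-b_\alpha,\y-c_\alpha)$ modulo $P'_\alpha$ for each $\alpha$. The pair $(P,g)$ is a chart. To see that $g(X_P)=M$, fix a chart of Step 1 and a point $(x_0,y_0)$ of its domain. We claim: \emph{$\Delta_P(x_0+b_\alpha)\neq0$ for one of the $5d+1$ indices $\alpha$ of this chart}.

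Otherwise, choose for each such $\alpha$ a factor that vanishes at $x_0+b_\alpha$, and draw an arrow from $\alpha$ to each index $\neq\alpha$ that occurs in this factor. At most two arrows leave each index, so every subgraph has a vertex with at most four neighbors, and the graph can be colored with five colors. Hence there is a set $J$ of $d+1$ indices of our chart with no arrows between them. Put $F':=F(\theta_\beta:\ \beta\notin J)$.

For $\alpha\in J$ the vanishing of the chosen factor is a polynomial relation satisfied by $\theta_\alpha$ over $F'(x_0)$. Let us check that it is non-trivial. The factor is not $\Delta_{P_\alpha}(\x-b_\alpha)$, because $\Delta_{P_\alpha}(x_0)\neq0$. If it is a resultant involving $\alpha$, the relation has leading coefficient $\pm1$ in $c_\alpha$. If it does not involve $\alpha$, it is a non-zero polynomial $G\in F'[\x]$, and $G(x_0+b_\alpha)=0$ is a non-trivial relation for $b_\alpha$. Consequently, the transcendence degree of $F'(x_0,\theta_\alpha:\ \alpha\in J)$ over $F'$ is at most $d+(d+1)d<(d+1)^2$. This contradicts the choice of the $\theta_\alpha$ and proves the claim.

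\noindent{\em Step 3. Conclusion}. Let $(P,g)$ be the chart of Step 2. Put $\Delta:=\Delta_P$ and $\delta:=\deg_\y(P)$. Then
$$
w(\x,\z):=\Delta^\delta P(\x,\z-1/\Delta)=(-1)^\delta(1-\Delta G)
$$
for some $G\in\R[\x,\z]$. On $W$ we have $\Delta G=1$, so $(x,z)\mapsto(x,z-G(x,z))$ is a diffeomorphism $W\to X_P$, and $\partial w/\partial\z=\Delta^\delta\,\partial P/\partial\y$ has no zeros on $W$. Substituting $\z-G$ for $\y$ and $G$ for $1/\Delta$ in $g$, we obtain the required polynomial map.
\end{proof}

\subsection{The criterion}

\begin{define}
A compact set $\Sigma\subset\R^m\setminus\{0\}$ is \emph{deep} in $\Ss\subset\R^m$ if there exists $\Lambda_0>0$ such that $\Ss$ contains the closed ball of center $\Lambda v$ and radius $\Lambda^{1/6}$ for all $v\in\Sigma$ and $\Lambda\geq\Lambda_0$.
\end{define}

In the next statement $\Ss$ is swept by an $(m-1)$-dimensional family of polynomial paths. Each path can be steered inside $\Ss$, through a fixed number of directions, into a fixed open cone.

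\begin{thm}\label{criterion}
Let $m\geq2$, let $\Ss\subset\R^m$ be an open semialgebraic set that contains an open cone $\Gamma$, and let $e\in\Gamma\setminus\{0\}$. Let $M$ be a Nash manifold of dimension $m-1$. Let $c^0,\ldots,c^\delta,v_1,\ldots,v_k:M\to\R^m$ and $\rho:M\to(0,+\infty)$ be Nash maps, where $\delta\geq1$, $k\geq2$ and $v_k\equiv e$. Write $c_p(s):=\sum_{i=0}^\delta c^i(p)s^i$ and assume:
\begin{itemize}
\item[(a)] $c_p(s)+\lambda v_1(p)\in\Ss$ for all $p\in M$ and $s,\lambda\geq0$.
\item[(b)] For each compact set $M_0\subset M$, the union of the segments $[v_j(p),v_{j+1}(p)]$ with $p\in M_0$ and $1\leq j<k$ is deep in $\Ss$.
\item[(c)] The map $E(p,s):=c_p(s)$ is a local diffeomorphism from $\Omega:=\{(p,s)\in M\times\R:\ 0<s<\rho(p)\}$ onto $\Ss$.
\end{itemize}
Then $\Ss$ is a polynomial image of $\R^m$.
\end{thm}

\begin{proof}
We may assume $\Ss\neq\R^m$. We divide the proof into five steps.

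\noindent{\em Step 1. Reduction to a hypersurface}. The hypotheses are preserved if we pull back all the data by a surjective Nash local diffeomorphism. We apply Lemma \ref{hyper} to the graph of $(c^0,\ldots,c^\delta,v_1,\ldots,v_k)$. Thus we may assume that $M=W=\{w=0\}\subset\R^m$, that $\nabla w$ has no zeros on $W$, and that the $c^i$ and $v_j$ are polynomial maps defined on all of $\R^m$, with $v_k\equiv e$.

By (a) and Lemma \ref{bound} there exists $L\geq1$ such that
\begin{equation}\label{loj}
\dist(c_p(s)+\lambda v_1(p),\R^m\setminus\Ss)\geq(2+\|p\|^2+s^2+\lambda^2)^{-L}
\end{equation}
for $p\in W$ and $s,\lambda\geq0$. Fix an integer $N\geq\max\{2L+1,14k\delta\}$. For $a\in\R^m$ and $T\geq1$ define
$$
\gamma_{a,T}(s):=c_a(s)+\sum_{j=1}^ku_jv_j(a),\qquad\text{where }u_j:=(s/T^j)^{N^j}.
$$

\noindent{\em Step 2}. We claim: \emph{if $W_0\subset W$ is compact and $T$ is large enough, $\gamma_{p,T}([0,+\infty))\subset\Ss$ for all $p\in W_0$}. The constants implied below do not depend on $p\in W_0$, $s$ or $T$.

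$\bullet$ Suppose $s\leq T^{3/2}$. Then $u_1\leq T^{N/2}$. By \eqref{loj} the distance from $c_p(s)+u_1v_1(p)$ to $\R^m\setminus\Ss$ is at least a positive constant times $T^{-LN}$. For $j\geq2$ we have $u_j\leq T^{-N^2/2}$. As $N>2L$, we get $\gamma_{p,T}(s)\in\Ss$.

$\bullet$ Suppose $s\geq T^{3/2}$. Let $j\leq k-1$ be the largest index with $s\geq T^{j+1/2}$. Then $u_i\leq1$ if $i\geq j+2$ and $u_i\leq s^{N^{j-1}}$ if $i<j$. In addition $s/T^j\geq s^{1/(2j+1)}$, so
$$
\Lambda:=u_j+u_{j+1}\geq s^{N^j/(2k)}\geq T.
$$
Consequently
$$
\gamma_{p,T}(s)-u_jv_j(p)-u_{j+1}v_{j+1}(p)=O(s^{\delta N^{j-1}})=O(\Lambda^{2k\delta/N})=O(\Lambda^{1/7}).
$$
As $u_jv_j(p)+u_{j+1}v_{j+1}(p)\in\Lambda\cdot[v_j(p),v_{j+1}(p)]$, condition (b) gives $\gamma_{p,T}(s)\in\Ss$, as claimed.

\noindent{\em Step 3. Choice of the paths}. For $x\in\Ss$ let $R(x)$ be the supremum of those $R\in(0,1]$ with the following property: there is an open ball $B'\subset\R^{m+1}$ such that $E$ is injective on $B'\cap\Omega$ and $E(B'\cap\Omega)$ contains the open ball of center $x$ and radius $R$. The function $R$ is semialgebraic and $1$-Lipschitz, and it is positive by (c). Hence
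$$
\eta(p):=\tfrac13\min\{R(c_p(s)):\ 0\leq s\leq\rho(p)\}
$$
is a positive continuous semialgebraic function on $W$.

For $p\in W$ let $T_0(p)$ be the infimum of those $T'\geq1$ such that, for all $T\geq T'$,
$$
\gamma_{p,T}([0,+\infty))\subset\Ss\quad\text{and}\quad\|\gamma_{p,T}-c_p\|\leq\eta(p)/2\ \text{ on }[0,\rho(p)].
$$
The function $T_0$ is semialgebraic, and it is locally bounded by Step 2. By Lemma \ref{bound} there exists $\ell_0\geq1$ such that $T(a):=(2+\|a\|^2)^{\ell_0}$ is greater than $T_0$ on $W$. Write $\gamma_a:=\gamma_{a,T(a)}$.

Put $\nu:=\nabla w/\|\nabla w\|$ on $W$. Let $\veps_0(p)$ be the supremum of those $\veps\in(0,1]$ such that, for all $t\in(0,\veps]$, we have $w(p+t\nu(p))>0$ and $\|\gamma_{p+t\nu(p)}-c_p\|\leq\eta(p)$ on $[0,\rho(p)]$. The function $1/\veps_0$ is semialgebraic and locally bounded, so Lemma \ref{bound} provides a continuous semialgebraic function $\veps_1$ on $W$ with $0<\veps_1<\veps_0$. The continuous map $\iota(p,t):=p+t\veps_1(p)\nu(p)$ on $W\times[0,1]$ satisfies $w(\iota(p,1))>0$ and
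\begin{equation}\label{close}
\|\gamma_{\iota(p,t)}(s)-c_p(s)\|\leq\eta(p)\quad\text{for }0\leq s\leq\rho(p).
\end{equation}

\noindent{\em Step 4. The polynomial map}. Each $\gamma_a$ has degree $N^k$, and its leading coefficient is a positive multiple of $e$. Thus $\gamma_a(s)\in\Gamma$ for large $s$, locally uniformly in $a$. It follows that the semialgebraic function $s_0(a):=\inf\{s\geq0:\ \gamma_a([s,+\infty))\subset\Ss\}$ is locally bounded on $\R^m$, and that
$$
U:=\{a\in\R^m:\ \gamma_a([0,+\infty))\subset\Ss\}
$$
is an open semialgebraic neighborhood of $W$. By Lemma \ref{bound}, for $\ell\geq k$ large the polynomial $\sigma:=T^\ell w^2$ satisfies
\begin{equation}\label{sigma}
\sigma>s_0\ \text{ on }\R^m\setminus U\qquad\text{and}\qquad\sigma(\iota(p,1))>\rho(p)\ \text{ for all }p\in W.
\end{equation}
For the second inequality note that $\|\iota(p,1)-p\|\leq1$, so $2+\|p\|^2\leq(2+\|\iota(p,1)\|^2)^2$. Define
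$$
f(a):=\gamma_a(\sigma(a))=c_a(\sigma(a))+\sum_{j=1}^k\big(T(a)^{\ell-j}w(a)^2\big)^{N^j}v_j(a).
$$
This is a polynomial map $\R^m\to\R^m$. We have $f(U)\subset\Ss$ because $\sigma\geq0$, and $f(\R^m\setminus U)\subset\Ss$ by \eqref{sigma}.

\noindent{\em Step 5. Surjectivity}. Pick $x\in\Ss$ and let $B$ be the closed ball of center $x$ and radius $R(x)/2$. There is a continuous map $B\to\Omega,\ z\mapsto(p(z),s(z))$ such that $c_{p(z)}(s(z))=z$. For $z\in B$ we have $\eta(p(z))\leq R(z)/3\leq R(x)/2$. Put $a(z,t):=\iota(p(z),t)$ and let $\chi:\R\to[0,1]$ be the nearest point retraction. By \eqref{close} the continuous map
$$
(z,t)\mapsto\Big(x+z-\gamma_{a(z,t)}(s(z)),\ \chi\big(t+s(z)-\sigma(a(z,t))\big)\Big)
$$
sends $B\times[0,1]$ into itself. By Brouwer's theorem it has a fixed point $(z,t)$. We have $t\neq0$ because $\sigma(a(z,0))=0<s(z)$, and $t\neq1$ because $\sigma(a(z,1))>\rho(p(z))>s(z)$. Hence $\sigma(a(z,t))=s(z)$ and $f(a(z,t))=\gamma_{a(z,t)}(s(z))=x$, as required.
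\end{proof}

\section{Simulation of affine systems at infinity}\label{s4}

In this section we prove Theorem \ref{simul} and Lemma \ref{turing}. Fix an affine system of dimension $q$ and put $m:=q+3$ and $\varphi_0:=\id$.

\subsection{Construction of the set}\label{constr}
We write the points of $\R^m$ as $x=(x_0,x',x_t,x_z)$ with $x'\in\R^q$. Let $\ee_t,\ee_z$ be the last two vectors of the standard basis. We identify $\{x_0=1\}$ with an affine chart of $\R\PP^{m-1}$. For $y\in\R^q$ and $t,z\in\R$ put
$$
\psi(y):=\sum_{j=1}^q\sqrt{1+y_j^4}\qquad\text{and}\qquad\langle y;t,z\rangle:=(1,y,t,z+\psi(y)).
$$
On $[0,1]^q$ the function $\psi$ takes its values in $[q,q\sqrt2]$, an interval of length $<1$.

For $0\leq i\leq r$ and $y\in\cl(\Dd_i)$ let $\Ll_i(y)$ be the polygonal line with consecutive vertices
$$
\langle y;0,0\rangle,\qquad\langle y;1,i\rangle,\qquad\langle\varphi_i(y);2,i\rangle,\qquad\langle\varphi_i(y);3,0\rangle.
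$$
Going along $\Ll_i(y)$ and returning along $\Ll_0(\varphi_i(y))$ leads from $\langle y;0,0\rangle$ to $\langle\varphi_i(y);0,0\rangle$, which imitates a move. For $y\in\cl(\Hh)$ the \emph{exit segment} of $y$ joins $\langle y;0,0\rangle$ to $\langle y;-2,0\rangle$.

The sides of the lines $\Ll_i(y)$ and the exit segments form $3r+4$ families, which we call \emph{bands}. A band is given by a triple $(U,a,b)$, where $U$ is one of the open sets $\Dd_i$ or $\Hh$, and
$$
a(y)=\langle\alpha(y);t_a,z_a\rangle,\qquad b(y)=\langle\beta(y);t_b,z_b\rangle,\qquad t_a\neq t_b,\qquad\alpha,\beta\in\{\varphi_0,\ldots,\varphi_r\}.
$$
Its \emph{segments} are the $[a(y),b(y)]$ with $y\in\cl(U)$.

Fix an $(m-1)$-simplex $\Tt\subset\{x_0=1,\ x_t<-1\}$, with rational vertices $g_1,\ldots,g_m$, whose relative interior contains $\langle y;-2,0\rangle$ for all $y\in[0,1]^q$. It depends only on $q$. Let $e$ be its barycenter and let $\Gamma:=\{\sum_j\nu_jg_j:\ \nu_j>0\}$. We define $\Ss$ as the union of the translate $\Gamma-e$ and, for each band $(U,a,b)$, the three sets
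\begin{align}
&\{\lambda a(y)+\mu b(y)+\zeta\ee_z:\ y\in U,\ \lambda>\zeta^2,\ \mu>\zeta^2\},\label{edge}\\
&\{\lambda a(y)+\tau\ee_t+\zeta\ee_z:\ y\in U,\ \lambda>\tau^2+\zeta^2\},\label{va}\\
&\{\lambda b(y)+\tau\ee_t+\zeta\ee_z:\ y\in U,\ \lambda>\tau^2+\zeta^2\}.\label{vb}
\end{align}

The map $\Psi(y,\lambda,\mu,\zeta):=\lambda a(y)+\mu b(y)+\zeta\ee_z$ is a local diffeomorphism at each point with $\lambda,\mu\geq0$ and $\lambda+\mu>0$. Indeed, $x_0$ and $x_t$ determine $\lambda$ and $\mu$ linearly. Next $x'=\lambda\alpha(y)+\mu\beta(y)$ determines $y$, because the linear part of $\lambda\alpha+\mu\beta$ is invertible. Finally $x_z$ determines $\zeta$. In the same way $\Psi_a(y,\lambda,\tau,\zeta):=\lambda a(y)+\tau\ee_t+\zeta\ee_z$ and its analogue $\Psi_b$ are local diffeomorphisms where $\lambda>0$. Thus \emph{$\Ss$ is open}.

The convex set $\Gamma-e$ contains $\Gamma$ and the origin, and the sets \eqref{edge}--\eqref{vb} are stable under multiplication by the numbers in $(0,1]$. Thus \emph{$\Ss$ is star-shaped} with respect to the origin.

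On the sets \eqref{edge}--\eqref{vb} we have $|\tau|,|\zeta|\leq\sqrt{x_0}$, while $a$ and $b$ are bounded on $U$. Thus \emph{$\Ss_\infty$ is the union of $\Tt$ and the segments of all the bands}.

\subsection{Systems with a trap}
The function $\psi$ has been chosen so that a rational curve cannot run across the segments of a band.

\begin{lem}\label{rigid}
Let $(U,a,b)$ be a band and let $C\in\R(s)^m$. Suppose that for all $s$ in an open interval we have $C(s)=(1-\tau(s))a(y(s))+\tau(s)b(y(s))$, where $\tau(s)\in[0,1]$ and $y(s)\in\R^q$. Then $y(s)$ is constant.
\end{lem}
\begin{proof}
The coordinates $x_t$, $x'$ and $x_z$ of $C$ show, in this order, that $\tau$, $y$ and
$$
(1-\tau)\psi(\alpha(y))+\tau\psi(\beta(y))
$$
are rational functions of $s$. The last one is a sum of non-negative terms $\kappa\sqrt{1+u^4}$ with $\kappa,u\in\R(s)$. Consider the finite extension of $\R(s)$ generated by these square roots. Those that do not belong to $\R(s)$ have trace zero. The sum of the corresponding terms is rational and has trace zero, so it is zero. As they are non-negative, each of these terms vanishes identically.

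One of $1-\tau$ and $\tau$, say the first, is not identically zero. Then $\sqrt{1+u^4}\in\R(s)$ for each coordinate $u$ of $\alpha(y(s))$. The curve $\y^2=1+\x^4$ has genus one, so $u$ is constant. Hence $y(s)$ is constant, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simul}\emph{(ii)}]
Let $\Kk$ be a trap and let $\Ii$ be the union of the lines $\Ll_j(y')$ with $0\leq j\leq r$ and $y'\in\Kk\cap\cl(\Dd_j)$. It is a non-empty compact subset of $\Ss_\infty\cap\{x_t\geq0\}$, so it does not meet $\Tt$. We claim: \emph{a segment of a band that meets $\Ii$ is contained in $\Ii$}.

The exit segment of $y\in\cl(\Hh)$ could meet $\Ii$ only at $\langle y;0,0\rangle$. This would force $y\in\Kk$, which is impossible. Suppose next that $\Ll_i(y)$ meets $\Ll_j(y')$, where $y'\in\Kk$, at a point with $x_t=t$.
\begin{itemize}
\item If $t\leq1$, the coordinate $x'$ gives $y=y'$.
\item If $t\geq2$, it gives $\varphi_i(y)=\varphi_j(y')\in\Kk$, so $y\in\Kk$.
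\item If $1<t<2$, both $x_z-i$ and $x_z-j$ belong to $[q,q\sqrt2]$, so $i=j$. As $(2-t)\id+(t-1)\varphi_i$ is injective, $y=y'$.
\end{itemize}
In all cases $y\in\Kk$, so $\Ll_i(y)\subset\Ii$, as claimed.

Let $C:\R\PP^1\to\Ss_\infty$ be a rational curve and suppose $C(s_0)\in\Ii$. Near $s_0$ the curve avoids $\Tt$. By semialgebraicity, on a small interval on either side of $s_0$ it stays in the union of the segments of one band. By Lemma \ref{rigid} it stays in a single segment. This segment contains $C(s_0)$, so it lies in $\Ii$. Thus the closed set $C^{-1}(\Ii)$ is also open, and $C(\R\PP^1)\subset\Ii$. Consequently no chain in $\Ss_\infty$ joins a point of $\Ii$ to a point of $\Tt$, as required.
\end{proof}

\subsection{Escaping systems}
The compact subsets of the relative interior of $\Tt$ are deep in $\Ss$, because $\Gamma\subset\Ss$. The bands have a similar property.

\begin{lem}\label{deep}
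Let $(U,a,b)$ be a band and let $U_0\subset U$ be compact. Then the union of the segments $[a(y),b(y)]$ with $y\in U_0$ is deep in $\Ss$.
\end{lem}
\begin{proof}
Let $v:=\lambda_0a(y)+\mu_0b(y)$, where $y\in U_0$, $\lambda_0,\mu_0\geq0$ and $\lambda_0+\mu_0=1$. Let $\|x-\Lambda v\|\leq\Lambda^{1/6}$ with $\Lambda$ large. We apply the inverse function theorem to $x/\Lambda=v+O(\Lambda^{-5/6})$ and use that $\Psi$ and $\Psi_a$ are linear in their last three variables. By compactness all the estimates are uniform in $v$.

$\bullet$ If $\lambda_0,\mu_0\geq\Lambda^{-3/5}$, then $x=\Psi(y',\lambda,\mu,\zeta)$, where $y'\in U$ and $\lambda-\Lambda\lambda_0$, $\mu-\Lambda\mu_0$ and $\zeta$ are $O(\Lambda^{1/6})$. Thus $\lambda,\mu\geq\frac12\Lambda^{2/5}>\zeta^2$, and $x$ belongs to \eqref{edge}.

$\bullet$ If $\mu_0<\Lambda^{-3/5}$, then $x/\Lambda=a(y)+O(\Lambda^{-3/5})$. Hence $x=\Psi_a(y',\lambda,\tau,\zeta)$, where $y'\in U$ and $\lambda-\Lambda$, $\tau$ and $\zeta$ are $O(\Lambda^{2/5})$. Thus $\lambda>\tau^2+\zeta^2$, and $x$ belongs to \eqref{va}.

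$\bullet$ If $\lambda_0<\Lambda^{-3/5}$, the same argument shows that $x$ belongs to \eqref{vb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simul}\emph{(i)}]
We construct the data required by Theorem \ref{criterion}.

\noindent{\em Step 1. The directions $v_j$}. Consider the sequences of at most $n_0$ indices in $\{1,\ldots,r\}$. For each of them, the points of $\Dd_0$ to which the corresponding moves can be applied, and which are brought into $\Hh$ by them, form an open semialgebraic set. As the system is escaping, these finitely many sets cover $\Dd_0$.

Let $(U,a,b)$ be a band and let $U'$ be the intersection of $U$ with one of these sets. Given $y\in U'$, start at $v_1(y):=a(y)$ and go to $\langle y;0,0\rangle$ along the polygonal line or exit segment that defines the band. Then imitate the moves one after another, as in \S\ref{constr}, and follow the exit segment of the point of $\Hh$ so obtained. Its end lies in the relative interior of $\Tt$, and we join it to $e$. The successive vertices $v_1(y),\ldots,v_k(y)=e$ of this route are Nash functions of $y\in U'$. By Lemma \ref{deep} and the observation before it, the union of the routes is deep in $\Ss$ when $y$ ranges over a compact subset of $U'$.

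We do the same starting at $v_1(y):=b(y)$. Repeating the vertex $e$ if necessary, we may assume that all the routes have the same number $k\geq2$ of vertices.

\noindent{\em Step 2. Covering $\Ss$ by quadrants}. Let $\Qq:=\{\lambda>0,\mu>0\}\subset\R^2$. The set $\Ss$ is the union of the images of the following finitely many Nash local diffeomorphisms $\Phi:Y\times\Qq\to\R^m$, where $Y\subset\R^{m-2}$ is open and semialgebraic.
\begin{itemize}
\item For \eqref{edge} take $Y:=U'\times\R$, with coordinates $(y,\zeta)$, and
$$
\Phi:=(\lambda+\zeta^2)a(y)+(\mu+\zeta^2)b(y)+\zeta\ee_z.
$$
We attach to $\Phi$ the route that starts at $a(y)$.
\item For \eqref{va} take the same $Y$, the same route and the two maps
$$
\Phi:=(\mu+(\lambda-\mu)^2+\zeta^2)a(y)\pm(\lambda-\mu)\ee_t+\zeta\ee_z.
$$
They suffice because the pairs $(\mu,\pm(\lambda-\mu))$ fill the half-plane $(0,+\infty)\times\R$. For \eqref{vb} replace $a$ by $b$, both in the maps and in the route.
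\item For $\Gamma-e$ take $Y:=(0,+\infty)^{m-2}$ and $\Phi:=\lambda g_1+\mu g_2+\sum_{j=3}^m\nu_jg_j-e$, and put $v_1=\cdots=v_k=e$.
\end{itemize}
Each $\Phi$ is polynomial of degree $\leq2$ in $(\lambda,\mu)$. If we add to a value of $\Phi$ a non-negative multiple of the corresponding $v_1$, we remain in the same piece of $\Ss$.

\noindent{\em Step 3. Covering the quadrant by rays}. For $u>0$ consider the rays
$$
s\mapsto(u,\tfrac1u+s),\qquad s\mapsto(\tfrac u2+s,u)\qquad(s\geq0)
$$
and their reflections in the diagonal. They lie in $\Qq$, and the four resulting maps of $(u,s)$ are local diffeomorphisms. The portions $0<s<\rho(u):=u+\frac1u$ of these rays cover $\Qq$. Indeed, let $(\lambda,\mu)\in\Qq$ and assume by symmetry $\lambda\geq\mu$. If $\lambda\mu>1$, use the first ray with $u=\lambda$ and $s=\mu-\frac1\lambda<u$. If $\lambda\mu\leq1$, use the second one with $u=\mu$ and $s=\lambda-\frac\mu2<\frac1u$.

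\noindent{\em Step 4. Conclusion}. Let $M$ be the disjoint union of one copy of $Y\times(0,+\infty)$ for each $\Phi$ and each of the four families of rays. It is a Nash manifold of dimension $m-1$. For $p=(\xi,u)\in Y\times(0,+\infty)$ let $c_p$ be the composition of the ray of parameter $u$ with $\Phi(\xi,\cdot)$. Let the $v_j(p)$ be the vertices of the attached route and put $\rho(p):=\rho(u)$. Condition (a) of Theorem \ref{criterion} holds by Step 2, condition (b) by Step 1, and condition (c) by Steps 2 and 3. Hence $\Ss$ is a polynomial image of $\R^m$, as required.
\end{proof}

\subsection{Proof of Lemma \ref{turing}}
Let $\Mm$ have a set of states $Q$ and an alphabet $A$. Its instructions form a partial map $Q\times A\to Q\times A\times\{\text{left},\text{right}\}$, and it halts when no instruction applies.

\noindent{\em Step 1. The system}. Identify $Q\sqcup A$ with the set of odd digits $1,3,\ldots,B-2$ in base $B:=2\#(Q\sqcup A)+1$. A finite or infinite word $\xi$ in these digits defines a real number $0.\xi$. For a finite word $u$ of length $|u|$ put $J_u:=(0.u,\ 0.u+B^{-|u|})$, so that $J_\varnothing=(0,1)$. If neither of two words is a prefix of the other, the closures of their intervals are disjoint.

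Identify the configuration with state $\sigma$ and tape $\cdots a_{-1}a_0a_1\cdots$, where $a_0$ is under the head, with the point
$$
(0.\sigma a_{-1}a_{-2}\cdots,\ 0.a_0a_1\cdots)\in\Dd_0=(0,1)^2.
$$
The configurations form a compact set. A \emph{pattern} is a pair $(u,v)$ of finite words such that the first letter of $u$ is a state and all the other letters of $u$ and $v$ belong to $A$. Given two patterns, the \emph{substitution} $(u,v)\to(u',v')$ is the affine bijection $J_u\times J_v\to J_{u'}\times J_{v'}$ with positive diagonal linear part. It sends $(0.u\xi,0.v\xi')$ to $(0.u'\xi,0.v'\xi')$.

For each instruction, which replaces $(\sigma,a)$ by $(\sigma',a')$, and each $b\in A$ we take the substitution
$$
(\sigma b,a)\to(\sigma'a'b,\varnothing)\qquad\text{or}\qquad(\sigma b,a)\to(\sigma',ba'),
$$
according as the head moves right or left. These are the maps $\varphi_i$, and their domains are the rectangles $\Dd_i$. The moves act on configurations as the steps of $\Mm$.

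Let $\Dd_i'\subset\Dd_i$ be the closed concentric rectangle obtained by shrinking by the factor $1-\frac2B$, and put $\Hh:=\Dd_0\setminus\bigcup_{i\geq1}\Dd_i'$. Each infinite word satisfies $\frac1B<0.\xi<1-\frac1B$. Hence the configurations in $\Dd_i$ are interior to $\Dd_i'$, and they do not belong to $\cl(\Hh)$.

\noindent{\em Step 2. If $\Mm$ is mortal, the system is escaping}. By compactness there exists $n_0$ such that no configuration survives $n_0$ steps.

The composition of two substitutions $(u_1,v_1)\to(u_1',v_1')$ and $(u_2,v_2)\to(u_2',v_2')$ is either nowhere defined or again a substitution. Indeed, if $J_{u_1'}\times J_{v_1'}$ meets $J_{u_2}\times J_{v_2}$, their intersection is the rectangle of a pattern $(u_1'\xi_1,v_1'\xi_1')=(u_2\xi_2,v_2\xi_2')$, where $\xi_j,\xi_j'$ are finite words in $A$. The composition is then $(u_1\xi_1,v_1\xi_1')\to(u_2'\xi_2,v_2'\xi_2')$.

The domain of any substitution contains a configuration. Therefore no point of $\Dd_0$ admits $n_0$ consecutive moves. After fewer than $n_0$ moves each point reaches $\Dd_0\setminus\bigcup_{i\geq1}\Dd_i\subset\Hh$.

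\noindent{\em Step 3. If $\Mm$ is not mortal, the system has a trap}. Let $\Kk$ be the set of configurations from which $\Mm$ never halts. It is non-empty, compact and disjoint from $\cl(\Hh)$. The words of a configuration in $\cl(J_u\times J_v)$ begin with $u$ and $v$. Hence a point $y\in\cl(\Dd_i)$ is a configuration if and only if $\varphi_i(y)$ is one, and in this case $\varphi_i(y)$ is the successor of $y$. Thus $y\in\Kk$ if and only if $\varphi_i(y)\in\Kk$, as required. \qed

\appendix
\section{A one-parameter family in $\R^4$}\label{s5}

Affine systems of dimension one already produce non-semialgebraic behavior.

\begin{proof}[Proof of Theorem \ref{family}]
For $t>1$ put $a:=\frac1{2t}$ and $b:=\frac12$. Consider the affine system on $\Dd_0=(0,1)$ with $\Hh:=(0,\frac{2a}3)$ whose maps are the four translations by $\pm a$ and $\pm b$. Each of them is defined on the largest subinterval of $\Dd_0$ that it sends into $\Dd_0$. Let $\Ss_t\subset\R^4$ be the set attached to this system in \S\ref{constr}. The set $\{(t,x):\ t>1,\ x\in\Ss_t\}$ is semialgebraic. By Theorems \ref{simul} and \ref{infinity} it is enough to prove the next two statements.

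\emph{If $t\in\Z$, the system has a trap}. In this case $b$ and $1$ belong to $a\Z$. The set $\frac{5a}6+a\Z$ is invariant under the four translations and avoids $0$, $1$ and $\cl(\Hh)$. Its intersection with $\Dd_0$ is a trap.

\emph{If $t\notin\Z$, the system is escaping}. The group $G:=a\Z+b\Z$ contains $a\Z$ strictly, so it meets each open interval of length $>\frac a2$. Hence for each $y\in[0,1]$ there exists $g\in G$ with $y+g\in\Hh$. By compactness finitely many elements $g$ suffice.

Let $y\in\Dd_0$ and write the corresponding $g$ as $ja+lb$ with $j,l\in\Z$. It remains to order the $|j|+|l|$ translations so that we never leave $\Dd_0$. While translations in both directions remain to be performed, one of them keeps the current point in $\Dd_0$, because $a+b<1$. Once all the remaining ones have the same direction, any order works, because the final point belongs to the interval $\Dd_0$. Thus the number of moves is bounded independently of $y$, as required.
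\end{proof}

\begin{remark}
The least degree of a polynomial map with image $\Ss_t$ is unbounded for $t\notin\Z$, although the number and the degrees of the polynomials that describe $\Ss_t$ are bounded. Indeed, if $d$ were a bound, $(1,+\infty)\setminus\Z$ would be the set of those $t$ for which any two points of $(\Ss_t)_\infty$ are joined by a chain of degree $\leq2d$, and this set is semialgebraic.
\end{remark}

\end{document}
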